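# The Split Clockwork Standard Model at a Low Planck Scale

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a Clockwork Standard Model in which order-one parameters give the quark masses and mixings with a five-dimensional Planck scale $M_5=50$ TeV. In the model of Kang, Kim and Lee, an untuned quark sector required $M_5\gtrsim10^9$ TeV. We first derive a sharp lower bound on flavor-changing Kaluza-Klein (KK) exchange, valid for any gauge kinetic function. For generic phases, it shows that no choice of dilaton couplings brings the original model below $M_5\sim5\times10^4$ TeV. We then place the quark doublets and singlets on short segments on opposite sides of the Higgs brane, where the dilaton generates the flavor hierarchy independently of the Planck hierarchy. The left-right $\Delta F=2$ operators from KK gauge bosons vanish identically at tree level, with only the Standard Model gauge group and for arbitrary flavor matrices. The remaining operators obey explicit upper bounds, which satisfy the $K$, $D$, $B_d$ and $B_s$ mixing limits for a KK gluon as light as about 8 TeV. The same background gives Dirac neutrino masses of the observed size.

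## 1 Introduction

The Standard Model (SM) describes collider and flavor data very well, but it leaves two sets of small numbers unexplained. One is the ratio of the weak scale to the Planck scale. The other is the pattern of fermion masses and mixings. A common origin is hard to arrange, because the first problem asks for a low scale while meson mixing pushes the dynamics of flavor to a high one.

Clockwork models generate small numbers by localization in theory space [1]. They have a continuum counterpart in the five-dimensional linear dilaton background, where the 5D Planck scale $M_5$ can lie far below the 4D one [1,2,3].

Kang, Kim and Lee [4] put the SM fermions and gauge bosons in this background, with curvature $k$ and length $z_c$. Their Yukawa couplings are powers of $e^{-2kz_c/3}$, the quantity that also fixes the Planck hierarchy. Setting it to the Cabibbo angle gives
$$M_5\simeq4\times10^9\ {\rm TeV}\,(k/{\rm TeV})^{1/3}.$$
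They therefore had to choose between an untuned quark sector and a low $M_5$. Flavor-changing neutral currents were not analyzed.

In this article, we remove the need for this choice. There are three results.

1. Flavor-changing KK exchange has a lower bound that is independent of the gauge kinetic function, eq. (14). It excludes a low $M_5$ in the model of Ref. [4] for all dilaton couplings, even if its bulk masses are allowed to be small.
2. On a short segment, the dilaton generates the quark hierarchies with an expansion parameter unrelated to $z_c$. Flavor violation is then bounded by the same small factors, eq. (9), and $M_5=50$ TeV is compatible with meson mixing.
3. If doublets and singlets lie on opposite sides of the Higgs brane, the left-right operators vanish exactly at tree level, eq. (21). This lowers the kaon bound on the KK gluon mass by an order of magnitude.

Flavor violation by KK gluons has a long history in flat space [5]. In warped space it is suppressed by the RS-GIM mechanism [6], but the left-right operator still requires a KK gluon above about 20 TeV for anarchic Yukawa couplings [7]. We borrow from this literature the closed form of the KK sum [7,8], the protection by hierarchical kinetic terms [9], and the termination of fields on intermediate branes [10]. Doublets and singlets were localized towards opposite ends of an interval in Ref. [11], although their supports overlapped.

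The closest work to our third result is by Bauer, Malm and Neubert [12], who cancel the left-right operator with a bulk $SU(3)\times SU(3)$. Folding our interval about the Higgs brane gives the Dirichlet limit of their eq. (9). They set that case aside because it has a very light axigluon in anti-de Sitter space, and adopted a model with colored scalars. The unfolded construction needs no additional gauge group or scalars, and it has no anomalously light mode in the linear dilaton background.

More recently, Randall and Riojas [13] obtained a 30 TeV KK gluon with correlated flavor spurions, or a 5.5 TeV one with imposed degeneracy and alignment. We impose none of these conditions on the mass, kinetic or Yukawa matrices. Four-dimensional fermion chains reach the TeV scale [14], but they do not lower the scale of gravity. We know of no earlier linear dilaton model that obtains the quark hierarchies at a low $M_5$ and satisfies the mixing constraints.

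The paper is organized as follows. Section 2 describes the background. Section 3 treats bulk fermions, and Section 4 treats bulk gauge bosons and the lower bound. In Section 5 we assemble the model, compare it with data, and state its limitations. Section 6 concludes, and an appendix derives the KK sum.

## 2 The Clockwork Gravity

In Jordan frame, the bulk action
$$
\int d^5x\sqrt G\,\frac{M_5^3}{2}\,e^S\left(-R-(\partial S)^2+4k^2\right),
$$
together with the usual boundary tensions, has the solution [2,4]
$$
G_{MN}=\eta_{MN},\qquad S=2kz. \tag{1}
$$
We take the fundamental domain of the orbifold to be $-\ell\le z\le z_c$, with $\ell\ll z_c$. As in Ref. [4], the Higgs field lives at $z=0$, where $S=0$. That point is now in the interior.

We add one more brane at $z=\ell$ and treat both interior branes as probes. They can be held in place by potentials proportional to $(S-S_b)^2$. These vanish together with their derivatives at the minimum, so they leave eq. (1) unchanged [15].

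The geometry has two expansion parameters,
$$
\varepsilon=e^{-\frac23k\ell},\qquad \varepsilon_c=e^{-\frac23kz_c},\qquad 
M_P^2=\frac{M_5^3}{k}\left(\varepsilon_c^{-3}-\varepsilon^3\right). \tag{2}
$$
The Planck hierarchy fixes $\varepsilon_c$ and leaves $\varepsilon$ free. The Einstein-frame curvature is largest at $z=-\ell$, where it is of order $k/\varepsilon$, so we require $k<\varepsilon M_5$.

Our benchmark is
$$
M_5=50\ {\rm TeV},\qquad k=15\ {\rm TeV},\qquad \ell^{-1}=10\ {\rm TeV}. \tag{3}
$$
It has $\varepsilon=1/e$, $kz_c\simeq31$ and $\varepsilon_c\simeq1.1\times10^{-9}$.

## 3 Bulk Fermions

Consider three families of one species on a segment between the Higgs brane and an outer brane at $z=\pm\ell$. With $x=|z|$, the Lagrangian is
$$
\mathcal L_F=\sum_i e^{c_iS}\,\frac i2\,\bar\psi_i\Gamma^M\overleftrightarrow{D}_M\psi_i
-\sum_{ij}e^{\frac12(c_i+c_j)S}M_{ij}\bar\psi_i\psi_j
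+\delta(x-\ell)\sum_{ij}\kappa_{ij}\,\bar\psi_i\,i\gamma^\mu D_\mu\psi_j. \tag{4}
$$
The brane term involves only the chirality that has zero modes. Like the brane terms of Ref. [4], it carries no dilaton factor. The matrix $M$ is Hermitian and $\kappa$ is positive, with eigenvalues of order $\ell$. No alignment is assumed among $c_i$, $M$ and $\kappa$.

The rescaling $\Psi_i=e^{c_iS/2}\psi_i$ removes the dilaton from the bulk, since the derivative of a real factor drops out of $\bar\psi\overleftrightarrow\partial\psi$. The brane matrix becomes
$$
K=E^{-1}\kappa E^{-1},\qquad E={\rm diag}(\varepsilon^{n_i}),\qquad n_i=\mp\tfrac32c_i\quad\text{for the brane at }z=\pm\ell. \tag{5}
$$
We take $n_i\ge0$. Thus, the dilaton couplings act through exponentially large boundary kinetic terms.

We note that the bulk profiles of Ref. [4] depend on $c$ because the derivative is not symmetrized there. With a Hermitian action, a slowly varying profile needs a small bulk mass but no cancellation against $c$. The serious obstacle to a low $M_5$ in that model is the one derived in Section 4.3.

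### 3.1 Modes of the fermion clockwork

Let $\alpha(x)$ be the profile of the chirality with zero modes and $\beta(x)$ that of the other chirality. Write $N=\pm M\ell$, with the sign chosen so that the mode equations read
$$
(\partial_x+N/\ell)\,\alpha=m\beta,\qquad(-\partial_x+N/\ell)\,\beta=m\alpha,
$$
with $\beta(0)=0$ and $\beta(\ell)=mK\alpha(\ell)$. We allow any Hermitian $N$ with eigenvalues in $[0,1]$.

The three normalized zero modes are the columns of
$$
\alpha_0(x)=e^{N(1-x/\ell)}Z^{-1/2},\qquad Z=K+\ell\,h(N),\qquad h(N)=\int_0^1ds\,e^{2Ns}. \tag{6}
$$

The large matrix $K$ does not produce light vector-like fermions. To see this, note that the squared masses are the stationary values of
$$
\frac{\int_0^\ell dx\,|(\partial_x+N/\ell)\alpha|^2}{\int_0^\ell dx\,|\alpha|^2+\alpha(\ell)^\dagger K\alpha(\ell)}.
$$
The condition $\alpha(\ell)=0$ imposes three linear constraints. By the min-max principle, the fourth eigenvalue, which is the first massive one, is at least the minimum under these constraints.

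On the constrained space $K$ drops out, so we can diagonalize $N$. For an eigenvalue $\nu\in[0,1]$, and in units of $\ell$,
$$
\int|\alpha'+\nu\alpha|^2=\int|\alpha'|^2+\nu^2\!\int|\alpha|^2-\nu|\alpha(0)|^2
\ge\left[(1-\nu)\frac{\pi^2}4+\nu^2\right]\int|\alpha|^2.
$$
Here we used $|\alpha(0)|^2\le\int|\alpha'|^2$ and $\int|\alpha'|^2\ge\frac{\pi^2}{4}\int|\alpha|^2$. The bracket equals $1+(1-\nu)(\pi^2/4-1-\nu)$, which is at least one. Therefore, for every $K$,
$$
m_{\psi_1}\ge1/\ell. \tag{7}
$$

### 3.2 Brane overlaps of the fermion clockwork

The overlap with the Higgs brane is $F=\sqrt\ell\,\alpha_0(0)$. From eqs. (5) and (6),
$$
FF^\dagger=\ell\,e^NE\,\big(\kappa+\ell Eh(N)E\big)^{-1}E\,e^N.
$$
We have $1\le e^N\le e$, $h(N)\le3.2$ and $E\le1$. Ordering $n_1\ge n_2\ge n_3$, the singular values $f_1\le f_2\le f_3$ of $F$ then satisfy
$$
\frac{\varepsilon^{n_i}}{\sqrt{\kappa_{\max}/\ell+3.2}}\le f_i\le\frac{e\,\varepsilon^{n_i}}{\sqrt{\kappa_{\min}/\ell}}. \tag{8}
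$$
So the overlaps are powers of $\varepsilon$ up to order-one factors, and they do not depend on $z_c$.

The same overlaps control flavor violation. For $x<\ell$, let $P(x)=\int_0^xdx'\,\alpha_0^\dagger\alpha_0$ be the probability matrix for finding the fermion within a distance $x$ of the Higgs brane. Since $N\ge0$, we have $e^{2N(1-x/\ell)}\le e^{2N}$, and hence
$$0\le P(x)\le\frac x\ell\,F^\dagger F.$$

Let $U$ rotate from the eigenbasis of $F^\dagger F$ to the mass basis. A positive matrix obeys $|P_{ij}|^2\le P_{ii}P_{jj}$, so in the mass basis
$$
|P_{ij}(x)|\le\frac x\ell\,\varphi_i\varphi_j,\qquad\varphi_i^2=\sum_lf_l^2\,|U_{li}|^2. \tag{9}
$$
This is a GIM suppression in the form of an inequality. It uses no expansion in small mixings, and it holds when $K$ and $N$ do not commute.

## 4 Bulk Gauge Bosons

We take a general gauge action on an interval,
$$
\mathcal L_A=-\frac14w(z)F_{MN}F^{MN}-\frac14\sum_br_b\,\delta(z-z_b)F_{\mu\nu}F^{\mu\nu},
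$$
with $w>0$ and $r_b\ge0$. Ref. [4] has $w\propto e^{aS}$. Any warped metric gives the same form in conformal coordinates. The 4D coupling is
$$
\frac1{g^2}=\int dz\,w+\sum_br_b. \tag{10}
$$

### 4.1 Sum over the gauge clockwork modes

Let $\Omega(z)$ be the fraction of $1/g^2$ that lies to the left of $z$. For a zero-mode current $I$ with flavor indices $ij$, let $\Phi_I(z)$ be the $ij$ element of the probability matrix to the left of $z$. Its value beyond the right end is $q_I=\delta_{ij}$.

If $g_n^I$ is the coupling of this current to the $n$th massive mode, the tower sums to
$$
G_{IJ}\equiv\sum_{n\ge1}\frac{g_n^Ig_n^J}{m_n^2}=\int\frac{dz}{w}\,(\Phi_I-q_I\Omega)(\Phi_J-q_J\Omega). \tag{11}
$$
Formulas of this type appear in Refs. [7,8]. Appendix A gives a derivation that includes the brane terms. By Gauss's law, $\Phi_I-q_I\Omega$ is the electric flux along the extra dimension.

### 4.2 Flavor-changing couplings of the gauge clockwork

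For kaon mixing, we use the standard operators
$$Q_1=(\bar d_L\gamma^\mu s_L)^2,\qquad Q_4=(\bar d_Rs_L)(\bar d_Ls_R),$$
along with the right-handed partner $\tilde Q_1$ of $Q_1$ and the color-crossed partner $Q_5$ of $Q_4$. The other mesons are analogous.

Flavor-changing currents have $q_I=0$. Denoting the off-diagonal elements for doublets and singlets by $\Phi_L$ and $\Phi_R$, we get
$$
G_{XY}=\int\frac{dz}{w}\,\Phi_X\Phi_Y,\qquad X,Y\in\{L,R\}. \tag{12}
$$
The color identity $T^A_{\alpha\beta}T^A_{\gamma\delta}=\frac12\delta_{\alpha\delta}\delta_{\gamma\beta}-\frac16\delta_{\alpha\beta}\delta_{\gamma\delta}$ and a Fierz rearrangement then give
$$
\begin{aligned}
C_1&=\tfrac16G^s_{LL}+\tfrac18G^W_{LL}+\tfrac1{72}G^B_{LL},&\quad\tilde C_1&=\tfrac16G^s_{RR}+\tfrac12\mathsf y^2G^B_{RR},\\
C_4&=-G^s_{LR},&C_5&=\tfrac13G^s_{LR}-\tfrac13\mathsf y\,G^B_{LR}.
\end{aligned}\tag{13}
$$
The superscripts label the three gauge factors, and $\mathsf y$ is the hypercharge of the singlet.

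We use the limits in Table 1 of Ref. [16]. For kaons they are
$$|{\rm Im}\,C_1|<2.0\times10^{-9},\qquad|{\rm Im}\,C_4|<1.8\times10^{-11},\qquad|{\rm Re}\,C_4|<4.0\times10^{-9},$$
in units of ${\rm TeV}^{-2}$. We omit the QCD running from the KK scale. It enhances $C_4$ and reduces $C_1$, so the omission is conservative for both the exclusion and the construction below.

### 4.3 A lower bound for all dilaton couplings

Suppose that the phase of $\Phi_L\Phi_R$ does not depend on $z$. The Cauchy-Schwarz inequality and eq. (10) give
$$
\left(\int dz\sqrt{|\Phi_L\Phi_R|}\right)^2\le\int\frac{dz}{w}|\Phi_L\Phi_R|\int dz\,w\le\frac{|G_{LR}|}{g^2}.
$$
Consequently,
$$
|C_4|\ge g_s^2\left(\int dz\sqrt{|\Phi_L\Phi_R|}\right)^2. \tag{14}
$$
The right-hand side depends only on the fermion profiles. The bound is sharp, since it is approached for $r_b=0$ and $w\propto\sqrt{|\Phi_L\Phi_R|}$.

We apply it to the model of Ref. [4]. There the quarks fill $[0,z_c]$, with densities proportional to $e^{tz/z_c}$ and no boundary kinetic terms, so that
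$$
\Phi_t(z)=\frac{e^{tz/z_c}-1}{e^t-1},\qquad\frac{t}{e^t-1}=2kz_c\,\eta^2. \tag{15}
$$
Here $\eta$ is their overlap parameter, in terms of which the Yukawa couplings are $ky\,\eta_q\eta_d$.

By unitarity, the off-diagonal element for either chirality is
$$
U^*_{21}U_{22}\,(\Phi_{t_2}-\Phi_{t_1})+U^*_{31}U_{32}\,(\Phi_{t_3}-\Phi_{t_1}).
$$
The second term has an independent phase. We assume no cancellation against it and keep the first. As $\Phi_t(z)$ decreases with $t$, the first term has a fixed phase, and eq. (14) applies.

Following Ref. [4], we take $ky\sim1$ and $\eta_q^3\sim1$. The masses and mixings then require
$$\eta_q^{1,2}\simeq(0.009,\ 0.041),\qquad\eta_d^{1,2}\simeq(1.2,\ 5.1)\times10^{-3}.$$
For $kz_c=24$, eq. (15) gives $(t_1,t_2)\simeq(7.6,\,3.9)$ for doublets and $(12.1,\,8.9)$ for singlets. These values depend only logarithmically on the inputs.

Put $s=1-z/z_c$. Up to terms of order $e^{-t}\lesssim0.02$, we have $\Phi_{t_2}-\Phi_{t_1}=e^{-t_2s}(1-e^{-(t_1-t_2)s})$. The integral in eq. (14), without the mixing angles, is therefore at least about
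$$
z_c\int_0^\infty ds\,e^{-6.4s}\left(1-e^{-3.2s}\right)\simeq0.05\,z_c.
$$
The product of the left and right mixing angles is about $m_d/m_s\simeq0.05$, and $g_s^2\simeq0.6$ at the relevant scale. As a result,
$$|C_4|\gtrsim7.5\times10^{-5}\,z_c^2,$$
and an order-one phase requires $z_c^{-1}\gtrsim2\times10^3$ TeV.

For $k\le M_5$, the Planck mass relation gives $z_c\ge M_5^{-1}\ln(M_P/M_5)$. We conclude that
$$
M_5\gtrsim5\times10^4\ {\rm TeV} \tag{16}
$$
for every gauge dilaton coupling and all non-negative gauge brane terms. Even a real $C_4$ leaves $M_5\gtrsim3\times10^3$ TeV. To reach a low $M_5$, we must change the fermion profiles.

## 5 The Split Clockwork Standard Model

We distribute the fields as follows.

| Field | Location |
|---|---|
| Higgs doublet | $z=0$ |
| Quark doublets $q$ | $0\le z\le\ell$ |
| Quark singlets $u,d$ | $-\ell\le z\le0$ |
| SM gauge bosons | $-\ell\le z\le\ell$ |
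| Right-handed neutrinos | $0\le z\le z_c$ |
| Graviton and dilaton | $-\ell\le z\le z_c$ |

Each quark species has the Lagrangian (4). Doublets and singlets meet only on the Higgs brane, through
$$
\mathcal L_Y=-\delta(z)\left(\bar q_LY_uu_R\tilde H+\bar q_LY_dd_RH+{\rm h.c.}\right). \tag{17}
$$
The 4D spectrum is anomaly free, so the localized anomalies sum to zero and can be canceled by Chern-Simons terms [17]. These do not affect tree-level exchange.

For numerical values we take a constant $w=1/(2\ell g^2)$, $r_b=0$, and $(g_s^2,g_2^2,g_Y^2)=(0.88,\,0.39,\,0.135)$.

### 5.1 The quark masses and mixings

The 4D Yukawa matrices are $F_q^\dagger Y_{u,d}F_{u,d}/\ell$. After the unitary factors of each $F$ are absorbed, they become
$$
\lambda_u^{ij}=f_{qi}\,\hat Y_u^{ij}\,f_{uj},\qquad\lambda_d^{ij}=f_{qi}\,\hat Y_d^{ij}\,f_{dj}, \tag{18}
$$
where $\hat Y$ is unitarily equivalent to $Y/\ell$. This is the Froggatt-Nielsen form. For generic order-one $\hat Y$, the eigenvalues are of order $f_{qi}f_{ui}$ and $f_{qi}f_{di}$, and $|U_{li}|\sim f_i/f_l$ for $l>i$ [18].

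For an explicit solution, take $N=0$ and $\kappa=\ell\,\mathbf 1$, so that $f_i=(1+\varepsilon^{-2n_i})^{-1/2}$. With $\varepsilon=1/e$, we choose
$$
\begin{aligned}
n_q&=(5,\tfrac72,0),&f_q&=(6.74\times10^{-3},\ 0.0302,\ 0.707),\\
n_u&=(7,\tfrac52,0),&f_u&=(9.12\times10^{-4},\ 0.0818,\ 0.707),\\
n_d&=(6,\tfrac92,4),&f_d&=(2.48\times10^{-3},\ 0.0111,\ 0.0183).
\end{aligned}\tag{19}
$$
The ratios $f_{q1}/f_{q2}=0.22$, $f_{q2}/f_{q3}=0.043$ and $f_{q1}/f_{q3}=0.0095$ match $|V_{us}|$, $|V_{ts}|$ and $|V_{td}|$.

The Yukawa eigenvalues at 10 TeV are approximately [19]
$$y_u=(5.6\times10^{-6},\ 2.8\times10^{-3},\ 0.79),\qquad y_d=(1.2\times10^{-5},\ 2.4\times10^{-4},\ 0.012).$$
All six masses and the full CKM matrix $V$, including its phase, are reproduced by
$$
\hat Y_u=f_q^{-1}\,U_{uL}\,y_u\,U_{uR}^\dagger\,f_u^{-1},\qquad
\hat Y_d=f_q^{-1}\,U_{uL}V\,y_d\,U_{dR}^\dagger\,f_d^{-1}, \tag{20}
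$$
with $f$ and $y$ read as diagonal matrices. The entries of $\hat Y$ are at most of order one for any unitary matrices with $|U_{li}|\lesssim f_l/f_i$.

The simplest choice, $U_{uL}=U_{uR}=U_{dR}=\mathbf 1$, gives $\hat Y_u={\rm diag}(0.91,\,1.13,\,1.58)$. The matrix $|\hat Y_d|$ then has diagonal entries $(0.70,\,0.70,\,0.93)$ and upper entries $(0.72,\,0.36,\,0.91)$, with the rest below $0.04$. The bounds that follow do not rely on this special choice.

The dilaton couplings satisfy $|c_i|<5$, and no cancellation among parameters is involved. The sensitivity $|\partial\ln f_i/\partial c_i|$ is at most $k\ell=1.5$. The corresponding quantity in Ref. [4] is $kz_c\simeq31$ at the same $M_5$.

### 5.2 Meson mixing

For doublets, the probability matrix $\Phi(z)$ vanishes for $z<0$ and equals $P(z)$ for $0<z<\ell$. For singlets, it equals $\mathbf 1-P(|z|)$ for $-\ell<z<0$ and $\mathbf 1$ for $z>0$.

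The zero and unit matrices have no off-diagonal elements in any basis. So $\Phi_L$ is supported at $z>0$ and $\Phi_R$ at $z<0$. Their product vanishes, and eqs. (12) and (13) give
$$
\boxed{C_4=C_5=0.} \tag{21}
$$
Physically, a flavor-changing current has no net charge. Its flux stays within its own segment and cannot reach a current on the other side.

Eq. (21) holds for the complete towers of all SM gauge bosons and in all four meson systems. It is valid for arbitrary $w$, $r_b$, $c_i$, $M$, $\kappa$ and $Y$. It also survives if the segments have different lengths or the gauge fields extend to $z_c$.

For the remaining operators, we insert eq. (9) in eq. (12). Using $\int_0^\ell dx\,(x/\ell)^2=\ell/3$, we obtain
$$
|C_1|\le\tfrac23\gamma_q\,\ell^2\varphi_{qi}^2\varphi_{qj}^2,\qquad
|\tilde C_1|\le\tfrac23\gamma_\psi\,\ell^2\varphi_{\psi i}^2\varphi_{\psi j}^2\quad(\psi=u,d), \tag{22}
$$
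where eq. (13) gives $(\gamma_q,\gamma_u,\gamma_d)=(0.198,\,0.177,\,0.154)$.

Unitarity implies $\varphi_3\le f_3$. For the two light families, we parametrize the size of the mixings by
$$\varphi_i^2\le3\xi^2f_i^2.$$
This holds whenever $|U_{li}|\le\xi f_i/f_l$ for $l>i$, with $\xi\ge1$. Anarchic Yukawa couplings have $\xi\sim1$. The explicit solution above satisfies the inequality with $\xi=1$, since its down-type doublets have $\varphi_1^2=2.8f_{q1}^2$ and $\varphi_2^2=1.9f_{q2}^2$.

The table evaluates eq. (22) for the overlaps (19), with $\xi=1$ and $\ell^{-1}=10$ TeV. We compare the modulus with the stronger of the limits on the real and imaginary parts [16], so all phases are covered.

| System | Bound on $\lvert C_1\rvert+\lvert\tilde C_1\rvert$ [TeV$^{-2}$] | Limit [TeV$^{-2}$] | Sufficient $\ell^{-1}$ |
|---|---|---|---|
| $K$ | $5.0\times10^{-10}$ | $2.0\times10^{-9}$ | 5.0 TeV |
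| $D$ | $5.5\times10^{-10}$ | $7.5\times10^{-9}$ | 2.7 TeV |
| $B_d$ | $9.0\times10^{-8}$ | $8.0\times10^{-7}$ | 3.4 TeV |
| $B_s$ | $1.8\times10^{-6}$ | $6.7\times10^{-6}$ | 5.2 TeV |

The bounds scale as $\xi^4$ for $K$ and $D$, and as $\xi^2$ for the $B$ mesons. They apply to every $\kappa$, every $N$ with eigenvalues in $[0,1]$, and every $Y$ that give these overlaps and this $\xi$.

Therefore, the benchmark with $M_5=50$ TeV passes all four constraints. The lightest KK gluon has mass $\pi/(2\ell)$, and meson mixing allows it down to about 8 TeV.

We can isolate the effect of the splitting by putting all quarks and gauge fields on $[0,\ell]$ with the same overlaps. The estimate $P_{ij}\sim(x/\ell)f_if_j$ then gives
$$
|C_4|\sim\tfrac13g_s^2\ell^2f_{q1}f_{q2}f_{d1}f_{d2}=1.6\times10^{-9}\,\ell^2, \tag{23}
$$
which requires a KK gluon mass $\pi/\ell\gtrsim30$ TeV. In the split model, the same estimate requires only 2.6 TeV from kaons and 4.7 TeV from $B_s$ mixing. Thus, the low $M_5$ comes from the short segments and the dilaton-enhanced kinetic terms, while the splitting brings down the resonance mass.

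### 5.3 Leptons and neutrino masses

The charged lepton masses follow from eqs. (8) and (18) in the same way as the quark masses.

Right-handed neutrinos are gauge singlets, so they can use the full length of the extra dimension. Take a constant bulk mass $\mu=\frac23\nu k$ that localizes the zero mode towards $z_c$, with no boundary kinetic term. Its overlap with the Higgs brane is
$$
f_n=\sqrt{\frac{2\mu\ell}{e^{2\mu z_c}-1}}\simeq\sqrt{2\mu\ell}\;\varepsilon_c^{\,\nu}. \tag{24}
$$
For a lepton doublet overlap of $0.1$ and a unit Yukawa coupling, a Dirac mass of $0.05$ eV corresponds to $\nu\simeq1.3$.

In Ref. [4], quarks favored a sizable expansion parameter and Dirac neutrinos favored one near $10^{-9}$, at very different values of $M_5$. Here both are present in the benchmark (3).

### 5.4 KK gauge boson and KK graviton couplings

The gauge modes are $\sqrt2\,g\cos[n\pi(z+\ell)/2\ell]$, with masses $n\pi/(2\ell)$. The first lies at 15.7 TeV in the benchmark and vanishes on the Higgs brane. It couples to light doublets and singlets with opposite signs and strength $\sqrt2\,g$. So the lightest KK gluon is an axigluon with perturbative couplings.

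Flavor-conserving contact interactions follow from eq. (11). In units of $g^2(2\ell)^2$, the kernel takes the following values.

| Locations of the two currents | Kernel |
|---|---|
| Same outer brane | $1/3$ |
| Opposite outer branes | $-1/6$ |
| Both on the Higgs brane | $1/12$ |
| Higgs brane and an outer brane | $-1/24$ |

The resulting electroweak corrections are of order $m_W^2(2\ell)^2/3\simeq9\times10^{-5}$. This is well below the per-mille precision at the $Z$ pole and comparable to the reach of high-mass Drell-Yan measurements. We chose $\ell^{-1}=10$ TeV for this reason, although flavor permits a lower value.

The KK gravitons start at a mass $k$. From the wave functions in Ref. [4], the lowest modes couple in proportion to $(1+ks)e^{-ks}$ at a small distance $s$ from the left boundary. Their couplings to light singlets, the Higgs field and light doublets are then in the ratio $1:0.56:0.20$. Their exchange starts at dimension eight and does not modify eq. (13).

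### 5.5 Range of validity

Eqs. (21) and (22) are tree-level results at dimension six. We have only estimates for the corrections.

- Loops regenerate $C_4$ at about $3g_s^2/16\pi^2\simeq2\%$ of eq. (23). In the benchmark, eq. (23) is itself near the experimental limit, so this is small.
- Higgs and $Z$ exchange are suppressed further by $(v\ell)^2\simeq3\times10^{-4}$, with $v=174$ GeV.
- A local left-right operator can appear only on the Higgs brane, where it carries the same four overlaps as eq. (23).
- Dimensional analysis places strong coupling near $2\pi^2/Y\sim10^2$ TeV for the top Yukawa coupling and near $10^3$ TeV for QCD. Both are above the first resonances.

We make one assumption about the ultraviolet completion. Flavor-violating higher-dimensional operators must have order-one coefficients in terms of $\Psi$, without the enhancement that the kinetic term has in eq. (5). They are then suppressed by the $f_i$.

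This assumption is technically natural, because the light families become 4D fields with only gauge interactions as $f_i\to0$. Some such condition is needed in any theory with low-scale gravity, since an unsuppressed $Q_1$ requires a cutoff above $10^4$ TeV. We also impose baryon and lepton number.

We have not performed a global fit to electroweak and $\Delta F=1$ data. Nor have we treated electric dipole moments or charged lepton flavor violation. Eq. (21) does not protect dipole operators, and for leptons in particular they may require further structure.

## 6 Conclusions

We derived a lower bound on flavor-changing KK exchange that holds for every gauge kinetic function. For generic phases, it requires $M_5\gtrsim5\times10^4$ TeV in the original Clockwork SM, whatever the dilaton couplings.

We then constructed a model in which the dilaton generates the quark hierarchies over a short distance, while the rest of the extra dimension generates the Planck scale and the neutrino masses. With doublets and singlets on opposite sides of the Higgs brane, the tree-level left-right operators vanish identically. The other $\Delta F=2$ operators are bounded by the overlaps that fix the Yukawa couplings.

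The quark masses and mixings are reproduced with order-one parameters at $M_5=50$ TeV, about eight orders of magnitude below the scale previously needed, and the four meson-mixing constraints are satisfied. A little hierarchy between the weak scale and $M_5$ remains. The characteristic signal is an axial KK gluon, accompanied by KK gravitons that couple preferentially to right-handed quarks.

## Appendix A: The sum over KK gauge bosons

Define the measure $dW=\big[w+\sum_br_b\,\delta(z-z_b)\big]dz$, so that $d\Omega=g^2dW$. The gauge mode equation, including its boundary and jump conditions, is equivalent to
$$
\int dz\,w\,\chi_n'\phi'=m_n^2\int dW\,\chi_n\phi \tag{A.1}
$$
for every $\phi$ with a square-integrable derivative. The modes are complete and orthonormal with respect to $dW$, and the zero mode is $\chi_0=g$.

For $n\ge1$, set $e_n=\sqrt w\,\chi_n'/m_n$. By eq. (A.1), these functions are orthonormal with respect to $dz$.

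They are also complete. Any square-integrable function can be written as $\sqrt w\,\phi'$. If it is orthogonal to every $e_n$, eq. (A.1) shows that $\phi$ is orthogonal to every massive mode. Then $\phi$ is constant and the function vanishes.

The coupling of a current to the $n$th mode is $g_n^I=\int\chi_n\,d\Phi_I$. Since $\int\chi_n\,d\Omega=0$ for $n\ge1$, we may replace $\Phi_I$ by $\Phi_I-q_I\Omega$, which vanishes beyond both ends of the interval. Integrating by parts gives
$$
\frac{g_n^I}{m_n}=-\int dz\;e_n\,\frac{\Phi_I-q_I\Omega}{\sqrt w}. \tag{A.2}
$$
Parseval's identity for the real basis $e_n$ then yields eq. (11).
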